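\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\POI}{\mathrm{POI}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ul}{\underline}

\title{The largest color-avoiding component of edge-colored Erd\H{o}s--R\'enyi graphs: the complete phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
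Two vertices of an edge-colored graph are color-avoiding connected if they stay connected whichever single color is deleted. We study the size $M_n$ of the largest color-avoiding connected component of the Erd\H{o}s--R\'enyi graph with $k$ colors of fixed densities. It is known that $M_n/n$ converges, but the limit is zero unless all $k$ graphs obtained by deleting a color are supercritical.

We obtain a limit theorem with the correct normalization for every choice of the densities. The order of $M_n$ is always one of $n$, $n^{2/3}$, $n^{1/3}$, $\log n$ and $1$, and we identify the limit in each case. In particular, if all $k$ graphs are critical, then $M_n$ has order $n^{1/3}$ for $k=2$, has a limit law with unbounded support for $k=3$, and has a limit law with support $\{2,\dots,k\}$ for $k\ge4$. This answers questions of R\'ath, Varga, Fekete and Molontay and of Lichev and Schapira.
\end{abstract}

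\section{Introduction}

Classical percolation describes networks whose links fail independently. In many applications links fail in groups, for instance because they are operated by the same provider. Krause, Danziger and Zlati\'c \cite{KDZ1,KDZ2} represented such shared vulnerabilities by colors and asked which pairs of vertices stay connected after the loss of any one color. The version with colored edges was considered by Kadovi\'c et al.\ \cite{KKCZ}.

Its rigorous study on random graphs began with R\'ath, Varga, Fekete and Molontay \cite{RVFM}; see also \cite{FMRV}. Their graph $G$ is a union of $k$ independent sparse Erd\H{o}s--R\'enyi graphs, one for each color. Write $G^{\setminus i}$ for the graph without color $i$, and $M_n$ for the size of the largest color-avoiding connected component. The main theorem of \cite{RVFM} assumes that any $k-2$ colors together are subcritical. It states that $M_n/n$, and the fraction of vertices in components of any given size, converge to probabilities defined by a branching process. The limit of $M_n/n$ is positive exactly when every $G^{\setminus i}$ is supercritical. The authors asked for the order of $M_n$ when some or all of these graphs are critical.

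Lichev and Schapira \cite{LS} removed the assumption and treated three further cases. If all the graphs $G^{\setminus i}$ are subcritical, then $M_n$ has a limit law on $[k]$. If one is supercritical and the others are subcritical, then $M_n/\log n$ converges. If one is critical and the others are subcritical, then $M_n$ is tight. In the last case they asked whether $M_n$ converges in distribution and whether it is asymptotically bounded by a constant. They also noted that $M_n$ has logarithmic order whenever both supercritical and subcritical graphs occur, and left its concentration open. Lichev \cite{L} described the transition between the second and third of these cases and repeated the questions on concentration and on the limit law.

In this paper we settle all the remaining cases, and so obtain a limit theorem for $M_n$ for every fixed vector of densities. The main difficulty is that the graphs $G^{\setminus i}$ share a positive fraction of their edges. We show that the component sizes of the critical ones are nevertheless jointly asymptotically independent, and we control the intersections of their components by a power counting argument.

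Several ingredients come from earlier work. For two graphs, the asymptotic independence is a form of the noise sensitivity theorem of Lubetzky and Peled \cite{LP}, and like them we use a criterion of Aldous \cite{A}. Their conditioning on a common subgraph does not separate three or more graphs, so we use an exploration instead. Our gates (Definition~\ref{def:gate}) are adapted from the boundary sets of \cite{RVFM}. The role of short cycles, and the idea of finding large color-avoiding components inside the components of a subcritical color-subgraph, are due to \cite{LS}. The power counting is in the spirit of the tree-graph inequalities \cite{AN}, and the Poisson limits use Chen's characterization \cite{Chen}.

Section~\ref{sec:main} contains the definitions and the main theorem, and Section~\ref{sec:not} collects notation and known facts. Section~\ref{sec:crit} concerns the critical color-subgraphs, and Section~\ref{sec:diag} contains the power counting. The main theorem is proved in Sections~\ref{sec:poly} and~\ref{sec:log}. Section~\ref{sec:open} lists some open questions.

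\section{Statements of main results}\label{sec:main}

Fix $k\ge2$ and $\ul\lambda=(\lambda_1,\dots,\lambda_k)\in(0,\infty)^k$. For $I\subseteq[k]$ put $\lambda_I=\sum_{i\in I}\lambda_i$, and let $\lambda^{\setminus i}=\lambda_{[k]\setminus\{i\}}$.

\begin{definition}[Edge-colored Erd\H{o}s--R\'enyi graph]
The multigraph $G$ has vertex set $[n]$. Independently for each pair of vertices and each $i\in[k]$, the pair is joined by $\POI(\lambda_i/n)$ edges of color $i$. Let $G^I$ be the spanning subgraph formed by the edges with colors in $I$, and let $G^{\setminus i}=G^{[k]\setminus\{i\}}$. The components of $G^{\setminus i}$ are called \emph{$i$-clusters}. A \emph{color-avoiding component} is a nonempty set of the form $K_1\cap\dots\cap K_k$, where $K_i$ is an $i$-cluster. The largest size of such a set is denoted by $M_n$.
\end{definition}

Parallel edges of the same color do not affect connectivity, so this is the model of \cite{RVFM}.

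\begin{definition}[Supercritical, critical and subcritical indices]
Let $I_+$, $I_0$ and $I_-$ be the sets of $i\in[k]$ with $\lambda^{\setminus i}>1$, $\lambda^{\setminus i}=1$ and $\lambda^{\setminus i}<1$, respectively. Put $c=|I_0|$.
\end{definition}

\begin{definition}[Branching process tree, types and friends]
Let $G_\infty$ be the tree with root $o$ in which, independently, each vertex is joined to $\POI(\lambda_i)$ children by edges of color $i$, for each $i\in[k]$. The \emph{type} of $o$ is the set of $j\in I_+$ for which the $j$-cluster of $o$ is infinite. Its law is denoted by $p^*$. As in \cite{LS}, a vertex $v$ is a \emph{friend} of $o$ if, for every $i$, the $i$-clusters of $o$ and $v$ are equal or both infinite. Let $\widetilde\cC^*$ be the set of friends of $o$.
\end{definition}

For $i\in I_0$ let
\[
\beta_i=\sum_{h\ne i}\lambda_h\,\big|\{z\in G_\infty:\text{the set of colors on the $o$--$z$ path is }[k]\setminus\{i,h\}\}\big|,
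\]
and put
\[
\kappa=\EE\Big[\prod_{i\in I_0}\beta_i\,;\ o\text{ has type }I_+\Big].
\]
Each $\beta_i$ is bounded by a linear combination of sizes of subcritical Poisson trees, so $\kappa<\infty$. Clearly $\kappa>0$.

Let $\gamma_1>\gamma_2>\cdots$ be the lengths of the excursions of $B(t)-t^2/2$ above its running minimum, where $B$ is a standard Brownian motion. Let $(\gamma_{i,a})_{a\ge1}$, $i\in I_0$, be independent copies of this sequence.

\begin{definition}[The limit in the bounded regime]\label{def:Minf}
Suppose that $I_+=\emptyset$, $c\ge1$ and $(k,c)\ne(2,2)$. The indices $i\in I_0$ have a common value $\lambda_i<1$. Put $u=\lambda_i/(1-\lambda_i)$ and $\alpha=u^2/2+u^3/6$. For $3\le m\le k$ let
\[
\nu_m=\sum_{\ell\ge3}\frac1{2\ell}\sum_{w}\lambda_{w_1}\cdots\lambda_{w_\ell},
\]
where $w$ runs over the edge-colorings of the $\ell$-cycle whose largest color-avoiding component has size $m$. Given $(\gamma_{i,a})$, take independent variables
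\[
Y_m\sim\POI(\nu_m),\quad Z\sim\POI\Big(\alpha\sum_{i\in I_0}\sum_{a\ge1}\gamma_{i,a}^3\Big),\quad X_{\ul a}\sim\POI(4\gamma_{1,a_1}\gamma_{2,a_2}\gamma_{3,a_3}).
\]
The variables $X_{\ul a}$, where $a_1,a_2,a_3\ge1$, are included only if $k=c=3$. Let $M_\infty$ be the largest of the following numbers: $2$; every $m$ with $Y_m\ge1$; $3$, if $Z\ge1$; and all the $X_{\ul a}$.
\end{definition}

The vertices of a color-avoiding component of a cycle cut it into arcs with disjoint color sets. Thus there are at most $k$ arcs, and if there are at least three, then each misses two colors and is subcritical. Hence $0<\nu_m<\infty$. Since $\sum_a\gamma_a^2<\infty$, only finitely many $X_{\ul a}$ exceed $1$, and so $M_\infty$ is finite.

\begin{theorem}[Phase diagram]\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item \emph{Polynomial regime.} If $I_-=\emptyset$ and $c\in\{1,2\}$, then
\[
\frac{M_n}{n^{1-c/3}}\xrightarrow{d}\kappa\prod_{i\in I_0}\gamma_{i,1}.
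\]
\item \emph{Logarithmic regime.} Suppose that $I_-\ne\emptyset$ or $c\ge3$. If $I_+\neq\emptyset$, then the limit
\[
\rho=-\lim_{\ell\to\infty}\frac1\ell\log\PP\big(|\widetilde\cC^*|\ge\ell\big)
\]
exists in $(0,\infty)$, and $M_n/\log n\to1/\rho$ in probability.
\item \emph{Bounded regime.} Suppose that $I_-\ne\emptyset$ or $c\ge3$. If $I_+=\emptyset$ and $c\ge1$, then $M_n\xrightarrow{d}M_\infty$. The support of $M_\infty$ is $\{2,3,\dots\}$ if $k=c=3$, and $\{2,\dots,\max(k,3)\}$ otherwise.
\end{enumerate}
\end{theorem}

The only vectors not covered are those with $I_+=[k]$ or $I_-=[k]$, for which the limits of $M_n/n$ and of $M_n$, respectively, are given in \cite{RVFM,LS}. Part (ii) with $|I_+|=1$ and $c=0$ is Theorem~1.1(ii) of \cite{LS}, with a different expression for the constant. Part (iii) with $c=1$ answers both questions that follow Proposition~1.3 of \cite{LS}. The next special case is the one singled out in Section~8 of \cite{RVFM}.

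\begin{corollary}[All indices critical]
Let $\lambda_1=\dots=\lambda_k=1/(k-1)$. If $k=2$, then $n^{-1/3}M_n\xrightarrow{d}\gamma_{1,1}\gamma_{2,1}$. If $k\ge3$, then $M_n$ converges in distribution. The limit has unbounded support for $k=3$, and support $\{2,\dots,k\}$ for $k\ge4$.
\end{corollary}

\section{Notation}\label{sec:not}

Put $J=I_0\cup I_-$. We repeatedly use that
\begin{equation}\label{eq:sub}
\lambda_{[k]\setminus\{i,j\}}<1\qquad\text{if }i\in J\text{ and }j\ne i.
\end{equation}
Constants may depend on $\ul\lambda$ and on any parameter held fixed as $n\to\infty$. The notation $\Ot$ hides powers of $\log n$. We write whp for ``with probability $1-o(1)$'' and wop for ``with probability $1-O(n^{-10})$''. Balls are induced subgraphs of $G$.

For $i\in I_0$, let $K_{i,a}$ be the $a$-th largest $i$-cluster and $\gamma^n_{i,a}=n^{-2/3}|K_{i,a}|$. Let $\cL_i(\eps)$ be the union of the $i$-clusters with at least $\eps n^{2/3}$ vertices. For $j\in I_+$, the largest $j$-cluster is the \emph{$j$-giant}. The \emph{type} of a vertex of $G$ is the set of $j\in I_+$ whose giant contains it.

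Give an edge $e$ of color $h$ the weight $w(e)=\lambda_h/n$. The Mecke equation \cite[Theorem~4.4]{LaP} states that, for $F\ge0$,
\[
\EE\sum_{\substack{e_1,\dots,e_s\in G\\ \text{distinct}}}F(G,e_1,\dots,e_s)=\sum_{e_1,\dots,e_s}\prod_{t=1}^sw(e_t)\;\EE F(G+e_1+\dots+e_s,e_1,\dots,e_s),
\]
where the right-hand sum is over all possible colored edges. We call its use \emph{planting}. In particular, the expected number of copies of a colored multigraph $D$ is at most its \emph{weight} $n^{|V(D)|}\prod_{e\in D}w(e)$.

We use the following known facts.
\begin{enumerate}[(F1)]
\item There is a constant $A$ such that wop all degrees are at most $\log n$ and all components of every $G^I$ with $\lambda_I<1$ have at most $A\log n$ vertices. The expected number of vertices in components of such a $G^I$ that are not trees is $O(1)$. See \cite{vdH1}.

\item Let $i\in I_0$. Wop all $i$-clusters have at most $n^{2/3}\log n$ vertices \cite{NP2}. Some $i$-cluster has diameter above $Ln^{1/3}$ with probability at most $\exp(-c_0L^{3/2})$, where $c_0>0$ is a constant and $L$ is large \cite[Proposition~1.4]{NP1}. Two given vertices lie in the same $i$-cluster with probability $O(n^{-2/3})$ \cite[Chapter~5]{vdH1}. By the tree-graph and BK inequalities, it follows that every moment of $\sum_a(\gamma^n_{i,a})^2$, and hence of $n^{-2/3}|\cL_i(\eps)|$, is bounded in $n$.

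\item Join objects with weights $w_b>0$ independently with probabilities $1-e^{-w_bw_{b'}/n}$. Suppose that $\sum w_b^2=n+o(n^{2/3})$, $\sum w_b^3=n+o(n)$ and $\max w_b=o(n^{1/3})$. Then the ordered component weights, divided by $n^{2/3}$, converge in distribution to $(\gamma_a)$. This is \cite[Proposition~4]{A} with $x_b=n^{-2/3}w_b$ and $q=n^{1/3}$. Almost surely the $\gamma_a$ are positive and distinct, $\sum\gamma_a=\infty$ and $\sum\gamma_a^2<\infty$.

\item The colored graph $G$ converges locally in probability to $G_\infty$. For $j\in I_+$, the density of the $j$-giant converges to the probability that the $j$-cluster of $o$ is infinite, and whp all other $j$-clusters have size $O(\log n)$ \cite{vdH1,vdH2}. Consequently, for every $\eps>0$ and all large $d$, whp at most $\eps n$ vertices lie in non-giant $j$-clusters of size at least $d$. Thus the empirical joint law of the type and of a ball of fixed radius converges to that in $G_\infty$, as in \cite{LS}.
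\end{enumerate}
The bounds in (F1) and (F2) hold uniformly for the subgraphs induced on fixed sets of at least $n/2$ vertices, and (F4) holds on fixed sets of $n-o(n)$ vertices.

\section{The critical color-subgraphs}\label{sec:crit}

In Section~\ref{sec:overlap} we show that clusters belonging to different critical indices overlap little. In Section~\ref{sec:indep} we deduce that their sizes are asymptotically independent.

\subsection{Overlaps}\label{sec:overlap}

For distinct $i,j\in I_0$, call the components of $G^{[k]\setminus\{i,j\}}$ \emph{$ij$-cells}.

\begin{lemma}[Hitting given cells]\label{lem:hit}
Let $i,j\in I_0$ be distinct, let $\Sigma\subseteq[n]$ be fixed and nonempty, and let $P$ be the union of the $j$-clusters meeting $\Sigma$. Let $\mathcal G$ be generated by the edges of colors other than $i$. Let $\mathcal E$ be the event that $|P|\le n^{2/3}\log n$ and all $ij$-cells have at most $A\log n$ vertices.
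\begin{enumerate}[(a)]
\item For distinct $ij$-cells $b_1,\dots,b_m$ disjoint from $\Sigma$,
\[
\PP(\mathcal E,\ b_1\cup\dots\cup b_m\subseteq P\mid\mathcal G)\le p^m,\qquad p=\lambda_iAn^{-1/3}\log^2n.
\]
\item For a $\mathcal G$-measurable set $W$, the probability that $\mathcal E$ holds and $|W\cap P|>(|\Sigma|+n^{-1/3}|W|)\log^4n$ is $O(n^{-20})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$-clusters are obtained by joining cells with edges of color $i$, which are independent of $\mathcal G$. Start from the cells meeting $\Sigma$ and examine the vertices of discovered cells one at a time. At each step reveal the edges of color $i$ from the examined vertex to the undiscovered cells. These cells are hit independently, each with probability at most $\lambda_iA\log n/n$. On $\mathcal E$ there are at most $n^{2/3}\log n$ steps. Summing over the steps at which $b_1,\dots,b_m$ are discovered gives (a).

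Let $m=\lceil(1+n^{-1/3}|W|)\log^{5/2}n\rceil$. By (a), the probability that $\mathcal E$ holds and $P$ contains $m$ cells that meet $W$ and miss $\Sigma$ is at most $(e|W|p/m)^m\le e^{-m}$. Otherwise, on $\mathcal E$, we have $|W\cap P|\le(|\Sigma|+m)A\log n$. This gives (b).
\end{proof}

Taking $|\Sigma|=1$, we see that wop every $i$-cluster meets every $j$-cluster in $\Ot(n^{1/3})$ vertices. With the moment bounds in (F2), this gives
\begin{equation}\label{eq:overlap}
\EE|\cL_i(\eps)\cap\cL_j(\eps)|=\Ot(n^{1/3}).
\end{equation}

\begin{definition}[Plain vertices]
Fix $\eps>0$ and a radius $r$, and write $\cL_i=\cL_i(\eps)$. Let $y$ be a vertex whose $r$-ball is a tree. It is \emph{plain} if the ball meets no $\cL_i$ and, for each $j\in I_+$, the $j$-cluster of $y$ is the giant or has fewer than $r$ vertices. It is \emph{$i$-plain} if $y\in\cL_i$, the ball meets no $\cL_j$ with $j\ne i$, and every vertex of $\cL_i$ in the ball is joined to $y$ inside the ball by a path avoiding color $i$.
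\end{definition}

\begin{lemma}[Most vertices are plain]\label{lem:plain}
If $r=r_n\to\infty$ slowly enough, then all but $o_\PP(n)$ vertices are plain, and all but $o_\PP(n^{2/3})$ vertices of $\cL_i$ are $i$-plain.
\end{lemma}

\begin{proof}
The condition concerning $I_+$ follows from (F4). For the others it suffices to consider fixed $r$. Only $O_\PP(1)$ vertices have a ball that is not a tree. By (F1) and (F2), only $o_\PP(n)$ vertices are within distance $r$ of some $\cL_i$.

It remains to count paths of length between $0$ and $r$ from $\cL_i$ to $\cL_j$, where either $j\ne i$, or $j=i$ and the path uses color $i$. The paths of length at most $r$ have total weight $O(n)$. Plant one, and put $\eps'=\eps/(r+1)$. If it is counted, then one of the following held before planting:
\begin{itemize}
\item two distinct vertices of the path lie in $\cL_i(\eps')$ and $\cL_j(\eps')$, respectively;
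\item $j\neq i$, and one of its vertices lies in both of these sets;
\item two of its vertices lie in the same $i$-cluster.
\end{itemize}
By exchangeability, (F2) and \eqref{eq:overlap}, each event has probability $\Ot(n^{-2/3})$. So the expected number of such paths is $\Ot(n^{1/3})$.
\end{proof}

\subsection{Asymptotic independence}\label{sec:indep}

\begin{proposition}[Joint limit of the critical cluster sizes]\label{prop:indep}
For every $R$, we have $(\gamma^n_{i,a})_{i\in I_0,a\le R}\xrightarrow{d}(\gamma_{i,a})_{i\in I_0,a\le R}$.
\end{proposition}

\begin{proof}
The marginals converge by (F3). Fix $i\in I_0$ and $L>0$, and let $\Sigma=[\lceil Ln^{1/3}\rceil]$. For $j\in I_0\setminus\{i\}$, let $P_j$ be the union of the $j$-clusters meeting $\Sigma$, and let $P=\bigcup_jP_j$. By (F2), whp $|P_j|\le n^{2/3}\log n$ for all $j$.

Process the vertices of $P$ one at a time. At each step choose an unprocessed vertex already known to lie in $P$, and reveal all its edges to unprocessed vertices. Let $\mathcal F$ be the information revealed at the end. At any time, call the components of the graph of revealed edges of colors other than $i$ \emph{pieces}. The weight $w_b$ of a piece $b$ is its number of unprocessed vertices.

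\emph{Step 1: whp all pieces have fewer than $s=\lceil\log^4n\rceil$ vertices.} Otherwise some piece contains a tree on $s$ vertices. Each edge of this tree meets $P$. By (F1), for some $j$ the tree contains vertices of $P_j$ from five different $ij$-cells. The expected number of paths of length at most $2s$ in $G^{\setminus i}$ between vertices of $\Sigma$ is $O(s|\Sigma|^2/n)=o(1)$. So we may assume that at most one of the five cells meets $\Sigma$.

Thus $G^{\setminus i}$ contains a tree of size at most $s$ with four marked vertices, including all its leaves, which lie in different cells contained in $P_j$ and disjoint from $\Sigma$. The expected number of trees in $G^{\setminus i}$ of size at most $s$ with four marks including all leaves is $O(ns^5)$. By Lemma~\ref{lem:hit}(a), the event in question has probability at most $O(ns^5p^4)+o(1)=o(1)$.

\emph{Step 2: at the end, $\sum_bw_b^2=n+o_\PP(n^{2/3})$.} Let $S=\sum_bw_b^2$, so that initially $S=n$. Stop the process if a piece reaches size $s$, or after $kn^{2/3}\log n$ steps. Whp it is not stopped early. Every piece with more than one vertex contains a processed vertex, so $S=n+\Ot(n^{2/3})$ before stopping.

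Suppose that we process a vertex in a piece of weight $w$. Since $\lambda^{\setminus i}=1$, each other piece $b$ is attached to it independently with probability $1-e^{-w_b/n}$. Let $\xi_b$ indicate this event and let $X=\sum_bw_b\xi_b$. The increment of $S$ is
\[
\Delta=(w-1+X)^2-w^2-\sum_bw_b^2\xi_b=1-2w+2(w-1)X+\sum_{b\ne b'}w_bw_{b'}\xi_b\xi_{b'}.
\]
Given the past, $X$ has mean $\mu=S/n+\Ot(1/n)=1+\Ot(n^{-1/3})$. Therefore the conditional mean of $\Delta$ is
\[
(\mu-1)(2w-1+\mu)+\Ot(1/n)=\Ot(n^{-1/3}),
\]
and its conditional second moment is $\Ot(1)$. Over $\Ot(n^{2/3})$ steps, both the drift and the $L^2$ norm of the martingale part are $\Ot(n^{1/3})$. This proves the claim.

\emph{Step 3: conclusion.} Given $\mathcal F$, the edges of $G-P$ are unexamined. So the final pieces are joined in $G^{\setminus i}$ independently with probabilities $1-e^{-w_bw_{b'}/n}$. By Step~1, whp $\sum w_b^3=n+\Ot(n^{2/3})$ and $\max w_b\le s$. Together with Step~2, this verifies the conditions of (F3) in probability. The weight of an $i$-cluster $K$ is $|K\setminus P|$, and whp $\max_K|K\cap P|=\Ot(n^{1/3})$ by Lemma~\ref{lem:hit}(b). Hence the conditional law of $(\gamma^n_{i,a})_{a\le R}$ given $\mathcal F$ converges in probability to the law of $(\gamma_a)_{a\le R}$.

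The sizes of the $j$-clusters meeting $\Sigma$ are $\mathcal F$-measurable for $j\in I_0\setminus\{i\}$. By exchangeability, these clusters include $K_{j,1},\dots,K_{j,R}$ with limiting probability tending to $1$ as $L\to\infty$. So in any subsequential limit, the vector with index $i$ is independent of the family of all the others. Since $i$ was arbitrary, the vectors are mutually independent.
\end{proof}

\section{Diagrams}\label{sec:diag}

This section bounds the number of ways in which vertices can be connected in all the graphs $G^{\setminus i}$, $i\in J$, at once. Assume that $I_-\ne\emptyset$ or $c\ge2$, so that $G^{I_+}$ is subcritical. Its components are called \emph{blocks}; they are single vertices if $I_+=\emptyset$. A \emph{class} is a nonempty intersection of $i$-clusters, one for each $i\in J$. Every class is a union of blocks, and every color-avoiding component lies in a class. A tuple of vertices is \emph{linked} if its entries lie in one class but in pairwise different blocks.

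\begin{definition}[Diagram]
For $m\ge2$, an \emph{$m$-diagram} is a colored multigraph $D$ with $m$ distinct marked vertices and subtrees $T_i$, $i\in J$, whose union is $D$. Each $T_i$ avoids color $i$, contains all marks and has no unmarked leaf. No path with all its colors in $I_+$ joins two marks.
\end{definition}

The \emph{nodes} of $D$ are the marks and the vertices of degree at least $3$. They divide $D$ into paths, called \emph{segments}; let $s(D)$ be their number. All edges of a segment belong to the same trees. A segment is \emph{long} if it belongs to just one tree $T_i$ and $i\in I_0$. Otherwise it is \emph{short}. These names refer to the trees and not to the actual length. By \eqref{eq:sub}, the colors permitted on a short segment have total density less than $1$. On a long segment their total density is $1$.

A \emph{hub} is a component of the graph formed by the nodes and the short segments. For a hub $Q$, let $\cyc(Q)$ be its number of edges minus its number of vertices plus one, and let $\deg(Q)$ be the number of ends of long segments in it. Define the \emph{exponents}
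\[
\chi(Q)=1-\cyc(Q)-\frac{\deg(Q)}3,\qquad\chi(D)=\sum_Q\chi(Q).
\]
We call $D$ \emph{spread} if the marks lie in different hubs, and each of these hubs is a tree containing exactly one end of a long segment of each $T_i$.

The \emph{shape} of $D$ records the nodes, the marks, the ends of the segments and the trees to which each segment belongs. Fix a shape with $v$ nodes and $s$ segments, of which $s'$ are long. Summing over colors and lengths, the diagrams of this shape whose long segments have length at most $Ln^{1/3}$, where $L\ge1$, have total weight at most
\begin{equation}\label{eq:weight}
C^sn^{v-s}(Ln^{1/3})^{s'}\le(CL)^sn^{\chi(D)}.
\end{equation}

We also need the case $I_-=\emptyset$, $c=1$, with $m=2$ only. There we call any two distinct vertices of a critical cluster linked. A diagram is then a single long segment, which is spread and has exponent $4/3$. With this convention the next two lemmas hold trivially in that case.

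\begin{lemma}[Exponents of diagrams]\label{lem:exp}
Let $D$ be an $m$-diagram.
\begin{enumerate}[(a)]
\item We have $\chi(D)\le m(k+2)-s(D)/18$.
\item In the polynomial regime with $m=2$, we have $\chi(D)\le2(1-c/3)$, with equality only if $D$ is spread.
\item If $I_-\ne\emptyset$ or $c\ge3$, then $\chi(D)\le1/3$ for $m=2$, and $\chi(D)\le0$ for $m\ge3$.
\item In the bounded regime, if $m\ge3$ and $\chi(D)=0$, then one of the following holds:
\begin{itemize}
\item $D$ is a cycle made of short segments;
\item $m=3$ and, for some $i\in I_0$, the marks are joined by short segments of color $i$ and $T_i$ has a long segment;
\item $k=c=3$ and $D$ is spread.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\in I_-$, then $T_i$ has only short segments, so it lies in one hub together with all marks. Hence an unmarked hub $Q$ meets only trees $T_i$ with $i\in I_0$. Each tree meeting $Q$ has at least two long ends in $Q$, because it has no unmarked leaf. If $Q$ meets only one tree, then it is a single branch point of that tree and $\deg(Q)\ge3$. Otherwise $\deg(Q)\ge4$. In particular, \emph{unmarked hubs have $\chi(Q)\le0$}.

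For (a), note that at most $m(k+1)$ hubs are marked or meet only one tree. All others satisfy $\chi(Q)\le-\cyc(Q)-\deg(Q)/12$. With $s'$ long segments we get
\[
\chi(D)\le m(k+1)-\sum_Q\cyc(Q)-\frac{s'}6\le m(k+1)-\frac{\cyc(D)}6.
\]
Unmarked nodes have degree at least $3$, so $s(D)\le3(\cyc(D)+m)$, and (a) follows. For (b)--(d) we distinguish three cases.

\emph{Case 1: the marks are not all in one hub.} Then $I_-=\emptyset$, and every $T_i$ has a long end in every marked hub $Q$. So $\chi(Q)\le1-c/3$. If equality holds, then $Q$ is a tree and each $T_i$ has exactly one long end in it, so each $T_i\cap Q$ is connected. Two marks in $Q$ would then be joined by a path lying in every $T_i$. All colors of this path would be in $I_+$, which is forbidden. So if equality holds at all marked hubs, then $D$ is spread.

\emph{Case 2: all marks lie in a hub $Q$ with $\cyc(Q)\ge1$.} Then $\chi(D)\le0$. Equality forces $\cyc(Q)=1$ and $\deg(Q)=0$, so that $D=Q$. A bridge of $D$ has marks on both sides, so it lies in every $T_i$ and its color is in $I_+$. If $I_+=\emptyset$, then $D$ has no bridge and is a cycle.

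\emph{Case 3: all marks lie in a hub $Q$ that is a tree.} Let $J'$ be the set of $i\in J$ for which $T_i\cap Q$ does not connect the marks. As in Case~1, $J'\neq\emptyset$. For $i\in J'$, every component of $T_i\cap Q$ contains a long end, so $i\in I_0$. If $|J'|\ge2$, then $\deg(Q)\ge4$ and $\chi(D)<0$. Suppose that $J'=\{i\}$. The subtree of $Q$ spanned by the marks lies in every other $T_j$, so its colors are in $I_+\cup\{i\}$. No two marks lie in the same component of $T_i\cap Q$, since the path between them would have all its colors in $I_+$. Hence $\deg(Q)\ge m$ and $\chi(D)\le1-m/3$.

Statements (b)--(d) follow by comparing the three cases.
\end{proof}

Call a diagram \emph{$L$-admissible} if it has at most $\log^6n$ segments and its long segments have length at most $Ln^{1/3}$.

\begin{lemma}[Linked tuples have admissible diagrams]\label{lem:adm}
Fix $m\ge2$ and let $1\le L\le\log n$.
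\begin{enumerate}[(a)]
\item Wop, if all critical clusters have diameter at most $Ln^{1/3}$, then every linked $m$-tuple is the tuple of marks of an $L$-admissible diagram in $G$.
\item There is a constant $s_0$ such that the $L$-admissible $m$-diagrams with more than $s_0$ segments have total weight $O(1/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex $x$ and each $i\in J$, choose a breadth-first tree of the $i$-cluster of $x$, rooted at $x$, as a function of the edges of colors other than $i$. Given a linked tuple $(x_1,\dots,x_m)$, let $T_i$ be the union of the paths from $x_1$ to the other entries in this tree. These trees form a diagram. Each segment is part of a shortest path, so the long ones have length at most $Ln^{1/3}$.

Wop $|T_i\cap T_j|=O(\log^5n)$ for all $i\neq j$ and all tuples. If $i$ or $j$ is in $I_-$, this follows from (F1). Otherwise apply Lemma~\ref{lem:hit}(b) to each of the chosen paths, with $\Sigma=\{x_1\}$. Every node is a mark, a branch point of one tree, or a vertex of two trees, and its degree is at most $km$. This proves (a).

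There are at most $(Cs)^{2s+m+1}$ shapes with $s$ segments. By \eqref{eq:weight} and Lemma~\ref{lem:exp}(a), the weight in (b) is at most
\[
\sum_{s_0<s\le\log^6n}(Cs)^{2s+m+1}(C\log n)^sn^{m(k+2)-s/18},
\]
which is $O(1/n)$ if $s_0$ is large.
\end{proof}

\begin{corollary}[Few linked tuples]\label{cor:linked}
Suppose that $I_-\neq\emptyset$ or $c\ge3$. The number of linked triples is $O_\PP(1)$. The expected number of linked pairs is $\Ot(n^{1/3})$, and this holds uniformly for the subgraphs induced on fixed sets of at least $n/2$ vertices.
\end{corollary}

\begin{proof}
Combine (F2), \eqref{eq:weight} and Lemmas~\ref{lem:exp}(c) and~\ref{lem:adm}. For triples let $L$ be a large constant, and for pairs let $L=\log n$. The proofs use only upper bounds that remain valid on smaller vertex sets.
\end{proof}

\section{The polynomial and the bounded regimes}\label{sec:poly}

In Section~\ref{sec:typical} we show that the relevant components are described by a few simple counts. We find the limits of these counts in Section~\ref{sec:counts}, and prove parts (i) and (iii) of Theorem~\ref{thm:main} in Section~\ref{sec:finish}.

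\subsection{Typical linked tuples}\label{sec:typical}

\begin{definition}[Gates]\label{def:gate}
Suppose that $I_-=\emptyset$. A vertex $v$ is \emph{$d$-gated} if there are edges $e_i=z_iy_i$ of colors $h_i\ne i$, one for each $i\in I_0$, such that for every $i\in I_0$:
\begin{enumerate}[(G1)]
\item the component $U_i$ of $v$ in $G^{\setminus i}-e_i$ is a tree with at most $d$ vertices that contains $z_i$ but not $y_i$;
\item the set of colors on the $v$--$z_i$ path in $U_i$ is $[k]\setminus\{i,h_i\}$;
\item the $i$-cluster of $v$ contains no edge $e_j$ with $j\ne i$.
\end{enumerate}
\end{definition}

If the $i$-cluster of $v$ has more than $2d$ vertices, then the \emph{gate} $e_i$ is unique. Indeed, by (G2), neither of two candidates can lie on the path from $v$ to the other. So each lies in the tree $U_i$ of the other, and these two trees cover the cluster.

\begin{lemma}[Structure of linked tuples]\label{lem:typical}
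For every $\eps>0$ and all sufficiently large $d$ and $R$, the following holds with probability at least $1-\eps$ when $n$ is large.
\begin{enumerate}[(a)]
\item In the polynomial regime, in all but $\eps n^{2(1-c/3)}$ linked pairs $(x,y)$, the vertex $x$ is $d$-gated and lies in $\bigcap_{i\in I_0}K_{i,a_i}$ for some $\ul a\in[R]^{I_0}$.
\item In the bounded regime, every color-avoiding component $\cC$ with $|\cC|\ge3$ satisfies one of the following:
\begin{itemize}
\item $\cC$ lies on a cycle of length at most $d$ and is color-avoiding connected within that cycle;
\item $|\cC|=3$ and, for some $i\in I_0$ and $a\le R$, the set $\cC$ lies in $K_{i,a}$ and in a tree of color $i$ with at most $d$ edges;
\item $k=c=3$, all vertices of $\cC$ are $d$-gated, and $\cC\subseteq\bigcap_iK_{i,a_i}$ for some $\ul a\in[R]^3$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) let $m=2$ and $\chi_0=2(1-c/3)$. In (b), Corollary~\ref{cor:linked} shows that $M_n$ is tight. So it suffices to treat components of each fixed size $m\ge3$, and we put $\chi_0=0$. By (F2) and Lemma~\ref{lem:adm}, we need only consider $L$-admissible diagrams for a large constant $L$. Those with exponent below $\chi_0$ have total weight $o(n^{\chi_0})$. The others have finitely many shapes, which are described by Lemma~\ref{lem:exp}(b) and (d), and total weight $O(n^{\chi_0})$.

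Call such a diagram \emph{regular} if:
\begin{itemize}
\item its short segments have length at most $t$;
\item its long segments have length at least $\delta n^{1/3}$;
\item on each long segment of $T_i$, counting from either end, every color other than $i$ occurs among the edges $1,\dots,t$ and also among the edges $t+1,\dots,2t$.
\end{itemize}
Let $\eta>0$. By \eqref{eq:sub} and the calculation in \eqref{eq:weight}, the irregular diagrams have weight at most $\eta n^{\chi_0}$ if $t$ is large and $\delta$ is small. Now plant a regular diagram $D$. We claim that, for suitable $\eps'$ and $d$, the following two statements hold in $G+D$ with probability at least $1-\eta$.

First, every long segment of $T_i$ lies in $\cL_i(\eps')$. This holds as soon as one of its vertices was in $\cL_i(\eps')$ before planting. By exchangeability, it fails with probability at most $\EE\exp(-\delta n^{-2/3}|\cL_i(\eps')|)$. This is small for small $\eps'$ and large $n$, because $\sum\gamma_a=\infty$.

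Second, if $D$ is spread, then each mark $x$ is $d$-gated. Let $D_0$ consist of the hub of $x$ and the first $2t$ edges of each long segment leaving it. This is a tree of bounded size, and $T_i\cap D_0$ is a path starting at $x$. Let $e_i$ be the edge at which this path has first used all colors other than $i$. By regularity, the component of $x$ in $D^{\setminus i}-e_i$ lies in $D_0$. For $j\ne i$, either $e_j$ has color $i$, or its component in $D^{\setminus i}$ lies in $D_0$ and does not contain $x$. So (G1)--(G3) hold in $D$.

If $d_1$ is large, then with probability close to $1$, for all $i\in I_0$, the $i$-cluster in $G$ of each vertex of $D_0$ is a tree of size at most $d_1$ containing no other vertex of $D$. Here we use (F4), (F2) and $|V(D)|=O(n^{1/3})$. On this event, (G1)--(G3) hold in $G+D$ with $d=d_1|V(D_0)|$. This proves the claim.

So the expected number of copies of diagrams with exponent $\chi_0$ that are irregular or violate one of the two statements is at most $C\eta n^{\chi_0}$, where $C$ does not depend on $\eta$. For large $R$, with probability close to $1$, each $\cL_i(\eps')$ consists of at most $R$ clusters. Markov's inequality completes the proof.
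\end{proof}

\subsection{Limits of the counts}\label{sec:counts}

Fix $d$ and $R$. In the polynomial regime, and also when $k=c=3$, let $X^n_{\ul a}$ be the number of $d$-gated vertices of type $I_+$ in $\bigcap_{i\in I_0}K_{i,a_i}$, for $\ul a\in[R]^{I_0}$.

In the bounded regime, let $Y^n_m$, $3\le m\le k$, be the number of cycles of length at most $d$ whose largest color-avoiding component, computed within the cycle, has size $m$. Let $Z^n$ count the trees of a single color $i\in I_0$ with at most $d$ edges and with a set of three marks, such that every leaf is a mark and the marks lie in a common $K_{i,a}$ with $a\le R$.

Define $\kappa_d$ as $\kappa$, but on the additional event that the $i$-cluster of $o$ has at most $d$ vertices for all $i\in I_0$. Define $\nu_{m,d}$ as $\nu_m$, but with $\ell\le d$. Let $6\alpha_d$ be the sum of $\lambda_i^{|E(T)|}$ over the trees $T$ with at most $d$ edges and three labeled marks that include all leaves. Such a tree is a path with one of the three marks in its interior, or a union of three paths from a center. Without the bound $d$ the sum would thus be $3u^2+u^3$. So $\kappa_d\uparrow\kappa$, $\nu_{m,d}\uparrow\nu_m$ and $\alpha_d\uparrow\alpha$ as $d\to\infty$.

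\begin{proposition}[Limits of the counts]\label{prop:counts}
In the polynomial regime,
\[
n^{c/3-1}X^n_{\ul a}-\kappa_d\prod_{i\in I_0}\gamma^n_{i,a_i}\xrightarrow{\PP}0.
\]
In the bounded regime, the counts $Y_m^n$, $Z^n$ and, if $k=c=3$, $X^n_{\ul a}$ converge in distribution jointly with $(\gamma^n_{i,a})_{a\le R}$. Given $(\gamma_{i,a})_{a\le R}$, their limits are independent Poisson variables with respective means
\[
\nu_{m,d},\qquad\alpha_d\sum_{i\in I_0}\sum_{a\le R}\gamma_{i,a}^3,\qquad\kappa_d\prod_{i\in I_0}\gamma_{i,a_i}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma=(\gamma^n_{i,a})_{i\in I_0,a\le R+1}$. Let $V$ be the vector of counts, multiplied by $n^{c/3-1}$ in the polynomial regime. For a coordinate $V_\xi$, let $\mu_\xi(\Gamma)$ be the corresponding expression in the last display, evaluated at $\Gamma$. Let $\delta_\xi$ be the corresponding unit vector in the bounded regime, and $0$ in the polynomial regime.

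Let $\mathcal K$ be a compact set of vectors $\Gamma$ whose coordinates are positive and strictly decreasing in $a$. Let $f$ be bounded and uniformly continuous, with $f(\Gamma,V)=0$ for $\Gamma\notin\mathcal K$. We prove that
\begin{equation}\label{eq:stein}
\EE[V_\xi f(\Gamma,V)]=\EE[\mu_\xi(\Gamma)f(\Gamma,V+\delta_\xi)]+o(1).
\end{equation}
This suffices. By Proposition~\ref{prop:indep}, $\Gamma$ converges, and taking $f$ independent of $V$ shows that $V$ is tight. Every subsequential limit satisfies \eqref{eq:stein} without the error term for compactly supported $f$. If $\delta_\xi=0$, this says that $V_\xi=\mu_\xi(\Gamma)$. Otherwise it says that
\[
(x_\xi+1)\PP(V=x+\delta_\xi\mid\Gamma)=\mu_\xi(\Gamma)\PP(V=x\mid\Gamma)
\]
for all $x$, which characterizes independent Poisson variables.

\emph{Step 1: planting.} Choose $\eps>0$ such that all coordinates, and all gaps between consecutive coordinates, exceed $2(d+7)\eps$ on $\mathcal K$. Write $\cL_i=\cL_i(\eps)$. Planting turns the left side of \eqref{eq:stein} into the expectation of a weighted sum over sets $E$ of edges added to $G$, with $f$ evaluated in $G+E$. There are three cases.
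\begin{itemize}
\item For $Y^n_m$, the set $E$ is a cycle. Its vertices are called \emph{sites}.
\item For $Z^n$, the set $E$ is a tree of color $i$, whose vertices are the sites. It does not change the $i$-clusters, so its marks lie in a common $K_{i,a}$ of $G$, and hence in $\cL_i$ when $f\ne0$.
\item For $X^n_{\ul a}$, the set $E$ consists of the gates of a vertex $v$, which are unique when $f\neq0$. The sites are $v$ and the $y_i$. By (G1) and (G3), $U_i$ is the $i$-cluster of $v$ in $G$. The $i$-cluster of $v$ in $G+E$ is the union of $U_i$ and the $i$-cluster of $y_i$ in $G$. So $y_i\in\cL_i$ when $f\ne0$.
\end{itemize}
In each case, the normalized total weight of the choices is at most $C\prod_i(1+n^{-2/3}|\cL_i|)^3$. This is uniformly integrable by (F2).

Take $r\to\infty$ slowly, as in Lemma~\ref{lem:plain}. Call a choice \emph{generic} if the sites are at pairwise distances above $2r+1$, those required to be in $\cL_i$ are $i$-plain, and the others are plain. Balls of radius $2r+1$ have $n^{o(1)}$ vertices by (F1). So Lemma~\ref{lem:plain} shows that non-generic choices contribute $o(1)$. We may likewise assume the size bounds in (F1) and (F4).

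\emph{Step 2: the effect of a generic choice on the clusters.} In the third case, consider any generic choice in which the $i$-cluster $U_i$ of $v$ is a tree of size at most $d$ and $z_i$ satisfies (G2), for all $i\in I_0$. For $j\ne i$, either $e_i$ has color $j$ or the $v$--$z_i$ path does. Since the ball around $v$ is a tree, $e_i$ does not enlarge $U_j$ if $j\in I_0$, nor a non-giant $j$-cluster of $v$ if $j\in I_+$. Hence (G1)--(G3) hold in $G+E$, and the type of $v$ is unchanged.

In all three cases, the clusters in $\cL_j$ keep their vertex sets, except that in the third case the cluster of $y_j$ absorbs $U_j$. Any other merged $j$-cluster has at most $(d+7)\eps n^{2/3}$ vertices. Suppose that $\Gamma\in\mathcal K$ before or after adding $E$. Then the $R$ largest clusters keep their ranks and $\Gamma$ changes by $o(1)$. In particular, in the third case $v$ is counted by $X^n_{\ul a}$ in $G+E$ exactly when, in $G$, it has type $I_+$ and $y_i\in K_{i,a_i}$ for all $i$.

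\emph{Step 3: the effect on the counts.} In the polynomial regime, a vertex can change its contribution to $V$ only if it is within distance $3d$ of $E$, or lies in one of the boundedly many non-giant clusters attached to a giant by $E$. There are $n^{o(1)}$ such vertices, so $V$ changes by $o(1)$.

In the bounded regime, let $\mathcal N$ be the union of $E$ and the $r$-balls around the sites. Any object counted in just one of $G$ and $G+E$ lies within distance $3d$ of $E$, and hence in $\mathcal N$. By genericity, no object counted in $G$ lies in $\mathcal N$. We check that the planted object is the only one counted there in $G+E$.

In the first case, $\mathcal N$ has exactly one cycle and meets none of the $R$ largest clusters of any critical index. In the other cases $\mathcal N$ is a tree. In the second case, it meets such clusters only for the index $i$, and only in the three components of $\mathcal N^{\setminus i}$ containing the marks. Among the vertices of these components, only the marks are joined to each other by paths of color $i$. In the third case, for each $i$, it meets such clusters only in the component of $v$ in $\mathcal N^{\setminus i}$. No two vertices of this component are joined by a path of color $i$, and only $v$ lies in all three of these components. Thus $V$ increases by exactly $\delta_\xi$.

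\emph{Step 4: the total weight.} We may now replace $f$ in $G+E$ by $f(\Gamma,V+\delta_\xi)$ in $G$, and it remains to add up the weights. For cycles the sum is $\nu_{m,d}+o(1)$. A tree with $s$ edges has $s-2$ unmarked vertices, so for trees the sum is
\[
(1+o(1))\,\alpha_dn^{-2}\sum_{i\in I_0}\sum_{a\le R}|K_{i,a}|^3=(1+o(1))\,\mu_\xi(\Gamma).
\]
For gates, summing $\lambda_{h_i}$ over $z_i$ and $h_i$ gives the analogue of $\beta_i$ at $v$, and summing $1/n$ over $y_i$ gives $n^{-1/3}\gamma^n_{i,a_i}$. By (F4), summing over $v$ then gives $(\kappa_d+o_\PP(1))n^{1-c/3}\prod_i\gamma^n_{i,a_i}$. This proves \eqref{eq:stein}.
\end{proof}

\subsection{Completion of the proofs}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $\omega=n^{1-c/3}$ and let $0<\eta<1$. Apply Lemma~\ref{lem:typical}(a) with $\eps=\eta^2/2$. By (F4), whp every color-avoiding component with at least $\eta\omega$ vertices lies in all the giants. By (F1), each of its vertices is the first entry of at least $\eta\omega/2$ linked pairs. So at most $\eta\omega$ of its vertices violate the conclusion of the lemma. With probability at least $1-\eps-o(1)$ we obtain
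\[
\max_{\ul a}X^n_{\ul a}\le M_n\le\max_{\ul a}X^n_{\ul a}+\eta\omega.
\]
By Propositions~\ref{prop:indep} and~\ref{prop:counts}, $\omega^{-1}\max_{\ul a}X^n_{\ul a}\xrightarrow{d}\kappa_d\prod_i\gamma_{i,1}$. Let $d\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $i\in I_0$. The edges of color $i$ are independent of $K_{i,1}$, which has size of order $n^{2/3}$. So whp one of them has both ends in $K_{i,1}$, and then $M_n\ge2$.

Form $M_n'$ from the counts $Y^n_m$, $Z^n$, $X^n_{\ul a}$ by the rule of Definition~\ref{def:Minf}. Whp $M_n'\le M_n$. By Lemma~\ref{lem:typical}(b), equality holds with probability close to $1$ if $d$ and $R$ are large. Apply Proposition~\ref{prop:counts} and let $d,R\to\infty$.

It remains to check that $\kappa=4$ when $k=c=3$. Here all $\lambda_h=1/2$. Let $N_h$ be the number of vertices other than $o$ joined to $o$ by a path of color $h$. These variables are independent, with $\EE N_h=1$ and $\EE N_h^2=5$. Hence
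\[
\kappa=\tfrac18\EE[(N_2+N_3)(N_1+N_3)(N_1+N_2)]=\tfrac18(6\cdot5+2)=4.
\]
The description of the support follows from Definition~\ref{def:Minf} and the remarks after it.
\end{proof}

\section{The logarithmic regime}\label{sec:log}

We now prove Theorem~\ref{thm:main}(ii). We first express $\rho$ through labeled blocks, and then compare the blocks of $G$ with the block of the root in $G_\infty$.

\subsection{The rate}

Let $T$ be a finite colored tree in which each vertex $x$ has a label $\tau(x)\subseteq I_+$. Call $v\in T$ \emph{good} if, for every $j\in I_+$, a path in $T$ avoiding color $j$ joins $v$ to a vertex $x$ with $j\in\tau(x)$. Let $\Xi(T,\tau)$ be the number of good vertices. Let $\Xi_s(T,\tau)$ be the largest value of $\Xi$ obtainable by changing at most $s$ labels to $I_+$.

Let $B_\infty$ be the component of $o$ in $G_\infty^{I_+}$. Label $x\in B_\infty$ by the union of the types of the subtrees attached to $x$ by edges with colors in $J$. Given $B_\infty$, the labels are independent. Their common law $\pi$ is that of a union of $\POI(\lambda_J)$ independent samples from $p^*$. A vertex of $B_\infty$ is good exactly when its $j$-cluster is infinite for all $j\in I_+$.

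Every $\sigma\subseteq I_+$ has $p^*(\sigma)>0$. To see this, give the root one branch for each $j\in\sigma$, which starts with an unbranched path using exactly the colors other than $j$ and continues to infinity avoiding $j$. Hence also $\pi(\sigma)>0$.

Let $\phi_\ell(T)=\PP(\Xi(T,\tau)\ge\ell)$ for independent labels with law $\pi$, and let $q_\ell=\EE\phi_\ell(B_\infty)$. Conditioning $s$ given labels to equal $I_+$ costs a factor of at most $\pi(I_+)^{-s}$. So for fixed $s$,
\begin{equation}\label{eq:wire}
\PP(\Xi_s(T,\tau)\ge\ell)\le C|T|^s\phi_\ell(T).
\end{equation}

\begin{lemma}[Existence of the rate]\label{lem:rate}
The limit $\rho$ exists in $(0,\infty)$, and $q_\ell=e^{-(\rho+o(1))\ell}$.
\end{lemma}

\begin{proof}
With a probability $c_1>0$, the root has exactly two children in $B_\infty$. A vertex that is good in the subtree of one of them is good in $B_\infty$. So $q_{\ell+\ell'}\ge c_1q_\ell q_{\ell'}$, and $-\ell^{-1}\log q_\ell$ has a finite limit by Fekete's lemma. The limit is positive because $|B_\infty|$ has an exponential tail.

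For $i\in J$, all $i$-clusters of $G_\infty$ are finite, so all friends of $o$ lie in $B_\infty$. They are good once the label of $o$ is changed to $I_+$. If that label already is $I_+$, then the friends are exactly the good vertices. Since $\Xi$ is increasing in the labels,
\[
\pi(I_+)q_\ell\le\PP(|\widetilde\cC^*|\ge\ell)\le q_\ell/\pi(I_+).\qedhere
\]
\end{proof}

For example, let $I_+=\{j\}$ and $\theta=p^*(\{j\})$. Given $B_\infty$, the variable $\Xi$ is binomial with parameters $|B_\infty|$ and $\theta$. The generating function of $|B_\infty|$ has radius of convergence $e^{\lambda_j-1}/\lambda_j$, so $\rho=\log\big(1+(e^{\lambda_j-1}/\lambda_j-1)/\theta\big)$.

Suppose that $G$ is restricted to $n'=n-o(n)$ vertices. Let $T$ be a rooted tree with colors in $I_+$ and $t\le A\log n$ vertices. Counting embeddings, the block $B(x)$ of a given vertex satisfies
\begin{equation}\label{eq:block}
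\frac{\PP(B(x)\simeq T)}{\PP(B_\infty\simeq T)}=\prod_{a=1}^{t-1}\frac{n'-a}n\cdot\exp\Big(\lambda_{I_+}\Big(t-\frac{t(n'-t)+\binom t2}n\Big)\Big)=n^{o(1)},
\end{equation}
uniformly in $T$. We take $A$ so large that $\PP(|B_\infty|>A\log n)=O(n^{-10})$.

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
For $0<\eps<1/2$, whp $M_n\ge\ell$, where $\ell=\lfloor(1-2\eps)\rho^{-1}\log n\rfloor$.
\end{lemma}

\begin{proof}
Reveal $\lceil n^{1-\eps}\rceil$ blocks in turn, each time starting from the smallest vertex not yet covered. Whp their union $W$ has at most $A\lceil n^{1-\eps}\rceil\log n=o(n)$ vertices. Put $\phi(B)=\phi_\ell(B)$ if $B$ is a tree of size at most $A\log n$, and $\phi(B)=0$ otherwise. As long as the covered set obeys the above bound, \eqref{eq:block} and Lemma~\ref{lem:rate} show that $\phi$ of the next block has conditional mean at least $n^{-1+2\eps-o(1)}$. By the Chernoff bound for adapted $[0,1]$-valued variables, whp $\sum_B\phi(B)\ge n^{\eps/2}$.

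Next reveal $G-W$, whose edges have not been examined. By (F4), the empirical law of its types converges to $p^*$. Finally, label each vertex of $W$ by the union of the types, in $G-W$, of its neighbors there. The edges to these neighbors have colors in $J$. The labels are conditionally independent, and for any fixed $\eta>0$, whp their law is at least $(1-\eta)\pi$ pointwise.

Choose $\eta$ such that $(1-\eta)^{A\log n}\ge n^{-\eps/4}$. The revealed blocks then independently have at least $\ell$ good vertices, with probabilities at least $n^{-\eps/4}\phi(B)$. So whp one of them does. Its good vertices are connected in $G^{\setminus i}$ through the block if $i\in J$, and through the $i$-giant of $G-W$ if $i\in I_+$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
For $0<\eps<1/3$, whp $M_n\le(1+2\eps)\rho^{-1}\log n$.
\end{lemma}

\begin{proof}
\emph{Step 1: labels.} Fix $\eta>0$ such that $(1+\eta)^{A\log n}\le n^{\eps/2}$, and let $d$ be a large constant. For a block $B$, the \emph{$d$-type} of $y\notin B$ is the set of $j\in I_+$ for which the $j$-cluster of $y$ in $G-B$ has at least $d$ vertices. Let $\tau_B(x)$ be the union of the $d$-types of the neighbors of $x\in B$ outside $B$. Given $B$ and $G-B$, these labels are independent. Their law is a continuous function of the densities of the $d$-types.

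Let $\mathcal E_B$ be the event, determined by $B$ and $G-B$, that this law is at most $(1+\eta)\pi$ pointwise. By (F1), wop the deletion of any one block changes the $d$-types of only $\Ot(1)$ vertices. So by (F4), for large $d$, whp $\mathcal E_B$ holds for all blocks simultaneously.

A \emph{handle} of $B$ is a path of length at most $d$ that starts with a color in $J$ and meets $B$ exactly in its two ends. Call $B$ \emph{clean} if it is a tree without handles. Given $B$, the expected number of handles is $O(|B|^2/n)$. Together with (F1), this shows that only $O_\PP(1)$ vertices lie in blocks that are not clean.

We claim that a clean block $B$ and a color-avoiding component $\cC$ satisfy
\begin{equation}\label{eq:clean}
|\cC\cap B|\le\Xi_1(B,\tau_B).
\end{equation}
Fix $v_0\in\cC\cap B$ and change its label to $I_+$. Given $v\in\cC\cap B$ and $j\in I_+$, follow a path from $v$ to $v_0$ that avoids color $j$. Either it stays in the tree $B$, or it first uses a color in $J$ on leaving some $x\in B$. In the latter case $j\in\tau_B(x)$, since otherwise the path would return to $B$ within $d$ steps and form a handle. So $v$ is good, which proves \eqref{eq:clean}.

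\emph{Step 2: single blocks.} Let $B$ be the block of a given vertex. If $B$ is a tree of size at most $A\log n$ and $\mathcal E_B$ holds, then \eqref{eq:wire} gives, for fixed $s$,
\begin{equation}\label{eq:cond}
\PP(\Xi_s(B,\tau_B)\ge\ell\mid B,G-B)\le n^{\eps/2+o(1)}\phi_\ell(B).
\end{equation}
Put $\ell_1=\lceil(1+\eps)\rho^{-1}\log n\rceil$. By \eqref{eq:block}, the expected number of vertices in such blocks with $\Xi_1\ge\ell_1$ is at most $n^{1+\eps/2+o(1)}q_{\ell_1}=o(1)$. So whp every clean block has $\Xi_1<\ell_1$.

\emph{Step 3: blocks that are not alone in their class.} Condition on $B$ and $G'=G-B$ as in \eqref{eq:cond}. Consider sets $F$ of at most $k$ pairs $(y,h)\in V(G')\times J$. Call $F$ \emph{sufficient} if there is a vertex $z\in G'$ such that, for each $i\in J$, some $(y,h)\in F$ has $h\ne i$ and $y$ in the $i$-cluster of $z$ in $G'$. Let
\[
\Psi(G')=\sum_{F\text{ sufficient}}\ \prod_{(y,h)\in F}\frac{\lambda_h}n.
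\]
Suppose that the class of $B$ contains a vertex $z\notin B$. For each $i\in J$, take a path from $B$ to $z$ avoiding color $i$, and the edge by which it last leaves $B$. The outer ends and the colors of these edges form a sufficient set.

Plant these edges. There are at most $|B|^k$ choices for their ends in $B$, and they change at most $k$ labels. So the conditional probability that $B$ is not alone in its class and $\Xi_1(B,\tau_B)\ge\ell$ is at most
\[
|B|^k\,\Psi(G')\,\PP(\Xi_{k+1}(B,\tau_B)\ge\ell\mid B,G')\le n^{\eps/2+o(1)}\Psi(G')\phi_\ell(B).
\]

To bound $\Psi$, add to $G'$ a new vertex $x$ with independent Poisson edges of the usual intensities. Given $B$, the result is our model on $n-|B|+1$ vertices. The edges at $x$ are exactly those prescribed by $F$ with probability at least $e^{-\lambda_{[k]}}\prod_{(y,h)\in F}\lambda_h/n$. These events are disjoint for different $F$, and for sufficient $F$ they put $x$ in a linked pair. By Corollary~\ref{cor:linked} and exchangeability, $\EE[\Psi(G')\mid B]=\Ot(n^{-2/3})$.

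Put $\ell_2=\lceil(1/3+\eps)\rho^{-1}\log n\rceil$. The expected number of vertices in blocks as in \eqref{eq:cond} that are not alone in their class and have $\Xi_1\ge\ell_2$ is at most $n^{1/3+\eps/2+o(1)}q_{\ell_2}=o(1)$. So whp every clean block that is not alone in its class has $\Xi_1<\ell_2$.

\emph{Step 4: conclusion.} Every vertex of a class with at least three blocks belongs to a linked triple. By Corollary~\ref{cor:linked}, there are $O_\PP(1)$ such vertices. The blocks that are not clean also contain $O_\PP(1)$ vertices in total. By \eqref{eq:clean} and Steps~2 and~3, whp $M_n\le\max(\ell_1,2\ell_2)+O_\PP(1)$. Since $2/3+2\eps<1+\eps$, the lemma follows.
\end{proof}

Lemmas~\ref{lem:rate}, \ref{lem:lower} and~\ref{lem:upper} prove Theorem~\ref{thm:main}(ii).

\section{Open questions}\label{sec:open}

In the logarithmic regime we have determined only the leading term of $M_n$. The behaviour of ordinary subcritical components suggests the following refinement.

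\begin{question}
Is $M_n-\rho^{-1}(\log n-\frac52\log\log n)$ tight throughout the logarithmic regime?
\end{question}

Our densities do not depend on $n$. Lichev \cite{L} studied one family of densities that approach a phase boundary.

\begin{question}
How does $M_n$ interpolate between the regimes of Theorem~\ref{thm:main} when several of the numbers $\lambda^{\setminus i}$ tend to $1$ at different speeds?
\end{question}

\begin{thebibliography}{99}

\bibitem{AN} M.~Aizenman and C.~M.~Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Stat. Phys.} 36 (1984), 107--143.

\bibitem{A} D.~Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997), 812--854.

\bibitem{Chen} L.~H.~Y.~Chen, Poisson approximation for dependent trials, \emph{Ann. Probab.} 3 (1975), 534--545.

\bibitem{FMRV} P.~T.~Fekete, R.~Molontay, B.~R\'ath and K.~Varga, Color-avoiding percolation and branching processes, \emph{J. Appl. Probab.} (2024).

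\bibitem{vdH1} R.~van der Hofstad, \emph{Random Graphs and Complex Networks}, Vol.~1, Cambridge University Press, 2017.

\bibitem{vdH2} R.~van der Hofstad, \emph{Random Graphs and Complex Networks}, Vol.~2, Cambridge University Press, 2024.

\bibitem{KKCZ} A.~Kadovi\'c, S.~M.~Krause, G.~Caldarelli and V.~Zlati\'c, Bond and site color-avoiding percolation in scale-free networks, \emph{Phys. Rev. E} 98 (2018), 062308.

\bibitem{KDZ1} S.~M.~Krause, M.~M.~Danziger and V.~Zlati\'c, Hidden connectivity in networks with vulnerable classes of nodes, \emph{Phys. Rev. X} 6 (2016), 041022.

\bibitem{KDZ2} S.~M.~Krause, M.~M.~Danziger and V.~Zlati\'c, Color-avoiding percolation, \emph{Phys. Rev. E} 96 (2017), 022313.

\bibitem{LaP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{L} L.~Lichev, Color-avoiding percolation of random graphs: between the subcritical and the intermediate regime, \emph{Discrete Math.} 347 (2024); arXiv:2301.09910.

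\bibitem{LS} L.~Lichev and B.~Schapira, Color-avoiding percolation on the Erd\H{o}s--R\'enyi random graph, \emph{Ann. H. Lebesgue} 8 (2025), 35--65. Numbering as in arXiv:2211.16086.

\bibitem{LP} E.~Lubetzky and Y.~Peled, Noise sensitivity of critical random graphs, arXiv:2009.01707.

\bibitem{NP1} A.~Nachmias and Y.~Peres, Critical random graphs: diameter and mixing time, \emph{Ann. Probab.} 36 (2008), 1267--1286.

\bibitem{NP2} A.~Nachmias and Y.~Peres, The critical random graph, with martingales, \emph{Israel J. Math.} 176 (2010), 29--41.

\bibitem{RVFM} B.~R\'ath, K.~Varga, P.~T.~Fekete and R.~Molontay, Color-avoiding percolation in edge-colored Erd\H{o}s--R\'enyi graphs, arXiv:2208.12727.

\end{thebibliography}

\end{document}
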